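\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\pibar}{\overline{\Pi}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tp}{\widetilde{p}}

\begin{document}

\title{Davidson's conjecture and the Markov oscillation problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The probability $p(t)$ that a Markov chain is in its initial state at time $t$
need not be monotone, and a question dating from 1968 is how far it can rise
after it has fallen to a given level. The same question arises for any standard
$p$-function, and so for the probability that a L\'evy process creeps over a
level. We show that $p(t)\le e^{p(s)-1}$ whenever $s\le t$, which is the
conjectured sharp bound, and that Davidson's examples are the only non-trivial
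cases of equality. In particular Davidson's constant is $1/e$. We also find all
possible values of $(p(s),p(t),p(s+t))$, and prove a sharp analogue for renewal
sequences.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

The renewal sequence $u=(u_n,n\ge 0)$ generated by a probability distribution
$(f_k)$ on $\{1,2,\dots,\infty\}$ is defined by
\begin{equation}\label{ren}
u_0=1,\qquad u_n=\sum_{k=1}^n f_ku_{n-k},\quad n\ge 1.
\end{equation}
It gives the chance that a queue is empty, that a random walk is at its minimum,
or that a Markov chain is back at its starting point, after $n$ steps. Periodic
examples show that such a sequence can fall to $0$ and then return to $1$.

In continuous time the place of $u$ is taken by Kingman's standard
$p$-functions. These are the continuous functions $p:[0,\infty)\to(0,1]$ which
satisfy, for $\lambda>0$,
\begin{equation}\label{LT}
\int_0^\infty e^{-\lambda t}p(t)\,dt=\frac1{\kappa(\lambda)},\qquad
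\kappa(\lambda)=\lambda+\int_{(0,\infty]}(1-e^{-\lambda x})\Pi(dx),
\end{equation}
where $\Pi$, the canonical measure, is any measure on $(0,\infty]$ with
$\int(1\wedge x)\Pi(dx)<\infty$; see Chapter 3 of \cite{K}. Every diagonal
transition function $p_{ii}(t)$ of a standard Markov chain on a countable state
space is of this form. Here a full recovery is no longer possible, because the
time spent in the initial state is random. The \emph{Markov oscillation
problem}, which originates with Davidson \cite{Dav} and Blackwell and Freedman
\cite{BF}, is to determine which pairs
\[
m=\min_{s\le 1}p(s),\qquad M=p(1)
\]
can occur, and in particular to evaluate
\[
I(M)=\inf\Big\{\min_{s\le 1}p(s):p(1)=M\Big\}\quad\text{and}\quad
\nu_0=\inf\{M:I(M)>0\}.
\]

The basic example is due to Davidson. If $\Pi=q\delta_a$, so that exponential
holding times alternate with absences of fixed length $a$, then
\begin{equation}\label{ex}
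p(t)=e^{-qt}+q(t-a)^+e^{-q(t-a)},\qquad 0\le t\le 2a.
\end{equation}
This function decreases to $m=e^{-qa}$ at time $a$, and then increases to
$e^{m-1}$ at time $a+(1-m)/q\le 2a$. Hence $I(M)\le(1+\log M)^+$ and
$\nu_0\ge e^{-1}$. The conjecture associated with Davidson's name is that both
of these are equalities.

In the other direction, the results of \cite{Dav} and \cite{BF} give
$\nu_0\le 3/4$. This was followed by the inequality $M\le 1+m\log m$ and the
bound $\nu_0\le 1-e^{-1}$; see Bloomfield \cite{Bl} and Griffeath \cite{Gr}.
Joshi \cite{J1,J2} lowered the bound to $0.590$ and then to $0.560$. The best
estimate known to us is Dai's $\nu_0\le 1/2$, for which, and for more of the
history, we refer to Dai and Renshaw \cite{DR} and Kingman \cite{K2}. Our first
result proves the conjecture and identifies the extremal functions.

\begin{thm}\label{T1}
For any standard $p$-function,
\begin{equation}\label{main}
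p(s+t)\le e^{p(s)-1}\quad\text{for all } s,t\ge 0.
\end{equation}
If $p(s)=m<1$, then equality holds if and only if
\begin{equation}\label{eqcase}
\Pi=q\delta_s,\quad\text{where } qs=-\log m\ \text{ and }\ qt=1-m.
\end{equation}
The possible pairs $(m,M)$ are exactly those with $0<m\le M\le e^{m-1}\le 1$.
Thus
\begin{equation}\label{nu}
I(M)=(1+\log M)^+\quad\text{and}\quad \nu_0=e^{-1}.
\end{equation}
\end{thm}

Behind \eqref{main} is an inequality which also takes account of $p(t)$. It is
classical that
\begin{equation}\label{King}
0\le p(s+t)-p(s)p(t)\le 1-\big(p(s)\vee p(t)\big).
\end{equation}
To state the optimal form of \eqref{King}, set
\begin{equation}\label{Phi}
\Phi(v)=
\begin{cases}
e^{-1}, & 0\le v\le e^{-1},\\
-v\log v, & e^{-1}\le v\le 1.
\end{cases}
\end{equation}

\begin{thm}\label{T2}
Fix $\alpha,\beta\in(0,1]$. There exist a standard $p$-function and times
$s,t\ge0$ with
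\[
p(s)=\alpha,\qquad p(t)=\beta,\qquad p(s+t)=\gamma
\]
if and only if
\begin{equation}\label{range}
0\le\gamma-\alpha\beta\le\Phi(\alpha\vee\beta).
\end{equation}
In particular $p(s+t)-p(s)p(t)$ never exceeds $e^{-1}$.
\end{thm}

\begin{remark}
Let $X$ be a L\'evy process which creeps upwards, and let
$\tau_x=\inf\{t:X_t>x\}$. Its ascending ladder height process has positive
drift, which can be normalised to be $1$, and so
$x\mapsto P(\tau_x<\infty,X_{\tau_x}=x)$ is a standard $p$-function; see Section
VI.4 of \cite{bert}. Hence if $X$ creeps over some level with probability $M$,
it creeps over each lower positive level with probability at least $1+\log M$.
\end{remark}

Our last result returns to discrete time, where periodicity has to be limited in
some way. We do this by fixing $u_1=\rho\in(0,1)$. Put
\[
N=\lfloor (1-\rho)^{-1}\rfloor,\qquad b_k=k(1-\rho)\rho^{k-1},
\]
and let $\Phi_\rho$ be the function on $[0,1]$ which takes the value $b_k$ at
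$\rho^k$ for $0\le k\le N$, is linear between these points, and is constant on
$[0,\rho^N]$.

\begin{thm}\label{T3}
For any renewal sequence with $u_1=\rho\in(0,1)$, and all $m,n\ge 0$,
\begin{equation}\label{disc}
u_{m+n}\le u_mu_n+\Phi_\rho(u_n)\le\max_{0\le k\le N}\{\rho^ku_m+b_k\}.
\end{equation}
For every $\rho$ and every $m\ge1$ there is such a sequence for which both
inequalities are equalities for some $n$.
\end{thm}

Our approach shares a decomposition with Doney and Griffin \cite{DG}, who study the heights
of the excursions of a reflected L\'evy process. Extending an argument of
Iglehart \cite{Ig}, they use the compensation formula to split a passage
probability at the excursion which crosses the level. They also transfer
estimates in both directions by means of Vigon's \'equation amicale \cite{V} and
its inverse. The first of these applies the generator of a subordinator and the
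second integrates against its renewal measure, and where a pointwise estimate is
not available they integrate first and then appeal to monotonicity. In \cite{DG}
these steps are used to compute limits at infinity. We use similar steps at a fixed level
to obtain inequalities. Two further ingredients are needed. One is the concavity
estimate in Proposition \ref{Pent}. The other is that, since the integrated
quantity $p*p$ is not monotone, we replace it by its running maximum, which is
controlled in Proposition \ref{PW}. None of the earlier bounds for $I(M)$ is
used.

\section{Preliminaries}\label{sPre}

Fix a standard $p$-function with canonical measure $\Pi$, and write
$\pibar(y)=\Pi((y,\infty])$. Functions defined on $[0,\infty)$ are taken to be
$0$ on $[-\infty,0)$, and $f*g(t)=\int_0^tf(z)g(t-z)\,dz$. The facts in
\eqref{Vol}--\eqref{Mark} below are standard, see \cite{K} or Chapter III of
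\cite{bert}, but we indicate why they hold.

Since $\kappa(\lambda)=\lambda(1+\int_0^\infty e^{-\lambda y}\pibar(y)dy)$,
inverting \eqref{LT} gives
\begin{equation}\label{Vol}
p(t)+\pibar*p(t)=1,\qquad t\ge 0.
\end{equation}
Thus $p(0)=1$ and, unless $\Pi=0$, we have $p(t)<1$ for every $t>0$. For large
$\lambda$ the series $\sum_{n\ge1}(-1)^n\pibar^{*n}$ converges in
$L^1(e^{-\lambda y}dy)$. A comparison of Laplace transforms shows that $p$ is
locally absolutely continuous with this series as its derivative, whence
\begin{equation}\label{dVol}
p'+\pibar*p'+\pibar=0\quad\text{a.e.}
\end{equation}

Let $H$ be the subordinator with Laplace exponent $\kappa$. It has unit drift
and L\'evy measure $\Pi$, a jump of infinite size corresponding to killing. By
\eqref{LT} its renewal measure is $p(y)dy$. For $a\in\mathbb R$ define the
passage time and overshoot by
\[
T_a=\inf\{r\ge 0:H_r>a\},\qquad O_a=H_{T_a}-a\in[0,\infty].
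\]
Note that $O_a=-a$ when $a\le0$. For $a\ge 0$ and measurable $\phi\ge0$, the
compensation formula gives
\begin{equation}\label{comp}
E[\phi(O_a);O_a>0]=\int_0^ap(y)\,dy\int_{(a-y,\infty]}\phi(y+x-a)\Pi(dx).
\end{equation}
Take $\phi=1$ and use \eqref{Vol}. Since $H$ is strictly increasing until it is
killed, we obtain
\begin{equation}\label{hit}
p(a)=P(O_a=0)=P(H_r=a\text{ for some }r\ge0),
\end{equation}
and this is also true for $a<0$. The strong Markov property at $T_a$ then yields
\begin{equation}\label{Mark}
p(a+y)=E\,p(y-O_a),\qquad a\in\mathbb R,\ y\ge0.
\end{equation}

We will need two consequences of \eqref{Mark}. Set
\begin{equation}\label{wW}
w=p*p,\qquad W(t)=\max_{0\le v\le t}w(v).
\end{equation}

\begin{prop}\label{Pwin}
{\rm (i)} For all $a\in\mathbb R$ and $v\ge0$,
\begin{equation}\label{win}
\int_0^vp(a+z)p(v-z)\,dz=E\,w(v-O_a)\le W(v).
\end{equation}
{\rm (ii)} Let $g_1,g_2\ge0$ be measurable and locally bounded, with
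$g_1*p\le g_2*p$ on $[0,\infty)$. Then for all $x,t\in[0,\infty)$,
\begin{equation}\label{cmp}
\int_0^xg_1(z)p(t-z)\,dz\le\int_0^xg_2(z)p(t-z)\,dz.
\end{equation}
\end{prop}

\noindent\textbf{Proof of Proposition \ref{Pwin}}\ \
Let $g\ge0$ be measurable and locally bounded. Apply \eqref{Mark} with $y=x-z$
and integrate against $g(z)dz$ over $[0,x]$. Because $O_a\ge0$, the result is
\begin{equation}\label{gen}
\int_0^xg(z)p(a+x-z)\,dz=E\int_0^xg(z)p(x-O_a-z)\,dz=E\,(g*p)(x-O_a).
\end{equation}
For (i) take $g=p$ and $x=v$, and replace $z$ by $v-z$. For (ii) take $a=t-x$,
and $g=g_1$ and $g=g_2$ in turn. \qed

\section{$\cA$ and $\Phi$}\label{sA}

For $f$ locally absolutely continuous on $[0,\infty)$, define
\begin{equation}\label{A}
\cA f(t)=f'(t)+\int_{(0,\infty]}\big(f(t)-f(t-x)\big)\Pi(dx).
\end{equation}
Up to a reflection of the line, this is the operator which appears in the
\'equation amicale in the proof of Theorem 1.2 of \cite{DG}. We have
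\[
f(t)-f(t-x)=\int_0^{x\wedge t}f'(t-y)\,dy+f(0)\mathbf 1_{\{x>t\}},
\]
and $\pibar*|f'|$ is locally integrable. So the integral in \eqref{A} converges
absolutely for a.e.\ $t$, and
\begin{equation}\label{A2}
\cA f=f'+\pibar*f'+f(0)\pibar\quad\text{a.e.}
\end{equation}
Convolving with $p$ and using \eqref{Vol} gives
$p*\cA f=(f-f(0))+f(0)(1-p)$. Thus the inverse equation is
\begin{equation}\label{inv}
f(t)=f(0)p(t)+p*\cA f(t),\qquad t\ge0.
\end{equation}
Also $w(0)=0$ and $w'=p+p*p'$, so by \eqref{dVol} and \eqref{A2},
\begin{equation}\label{Apw}
\cA p=0\quad\text{and}\quad \cA w=p+p*\cA p=p\quad\text{a.e.}
\end{equation}

The function $\Phi$ in \eqref{Phi} is concave, non-increasing and continuously
differentiable on $[0,1]$. It satisfies $\Phi(1)=0$, $\Phi\le e^{-1}$ and
\begin{equation}\label{int}
\Phi(v)-v\Phi'(v)=v\vee e^{-1}.
\end{equation}
By concavity,
\[
D(v_1,v):=\Phi(v)+\Phi'(v)(v_1-v)-\Phi(v_1)\ge0,\qquad v_1,v\in[0,1].
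\]
Further, $D(1,v)$ equals $e^{-1}$ if $v\le e^{-1}$ and $v-1-\log v$ otherwise,
so
\begin{equation}\label{Dpos}
D(1,v)>0\quad\text{for } v<1.
\end{equation}
From now on we write $\tp(z)=p(z)\vee e^{-1}$ for $z\ge0$.

\begin{prop}\label{Pent}
For every $t\ge0$,
\begin{equation}\label{ent}
\int_0^t\pibar(z)\tp(z)p(t-z)\,dz\le\Phi(p(t)).
\end{equation}
The inequality is strict if $\Pi((0,t))>0$.
\end{prop}

\noindent\textbf{Proof of Proposition \ref{Pent}}\ \
Let $f(z)=\Phi(p(z))$ for $z\ge0$, with $f(z)=0$ for $z<0$ as usual. Then $f$ is
locally absolutely continuous and $f(0)=0$. For a.e.\ $z>0$,
\begin{align*}
\cA f(z)={}&\Phi'(p(z))p'(z)+\pibar(z)\Phi(p(z))\\
&+\int_{(0,z]}\big(\Phi(p(z))-\Phi(p(z-x))\big)\Pi(dx),
\end{align*}
while by \eqref{Apw},
\[
0=p'(z)+\pibar(z)p(z)+\int_{(0,z]}\big(p(z)-p(z-x)\big)\Pi(dx).
\]
Multiply the second equation by $\Phi'(p(z))$ and subtract it from the first. By
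\eqref{int},
\[
\cA f(z)=\pibar(z)\tp(z)+\int_{(0,z]}D(p(z-x),p(z))\,\Pi(dx).
\]
It now follows from \eqref{inv} that the right side of \eqref{ent} exceeds the
left side by
\[
\int_{(0,t)}\Pi(dx)\int_x^tD(p(z-x),p(z))\,p(t-z)\,dz\ge0.
\]
If $\Pi\ne0$ and $0<x<t$, the inner integrand is continuous on $[x,t]$. It is
positive at $z=x$ by \eqref{Dpos}, since $p(x)<1$. This gives the strict
inequality. \qed\medskip

The next estimate is the central one. Its proof uses \eqref{ent} to control $W$
on the intervals where it differs from $w$.

\begin{prop}\label{PW}
We have $W\le\tp*p$ on $[0,\infty)$.
\end{prop}

\noindent\textbf{Proof of Proposition \ref{PW}}\ \
For $t_1<t_2$ we have $0\le W(t_2)-W(t_1)\le\int_{t_1}^{t_2}|w'(z)|dz$, so $W$
is locally absolutely continuous. Since $W(0)=0$, by \eqref{inv} it is enough to
show that
\begin{equation}\label{AW}
\cA W\le\tp\quad\text{a.e.}
\end{equation}
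Fix $t>0$ at which $w$ and $W$ are differentiable, the integrals defining
$\cA w(t)$ and $\cA W(t)$ converge absolutely, and $\cA w(t)=p(t)$. There are
two cases.\medskip

\noindent Case I: $W(t)=w(t)$.

The non-negative function $W-w$ vanishes at $t$, so $W'(t)=w'(t)$. Also
$W(t)-W(t-x)\le w(t)-w(t-x)$ for every $x$. Hence $\cA W(t)\le\cA w(t)=p(t)$.
\medskip

\noindent Case II: $W(t)>w(t)$.

Now $W$ is constant near $t$, so $W'(t)=0$, and $W(t)=w(v)$ for some $v<t$. If
$0<x<v$, then by \eqref{win},
\[
\int_x^vp(z)p(v-z)\,dz=\int_0^{v-x}p(x+z)p(v-x-z)\,dz\le W(v-x)\le W(t-x).
\]
Subtracting this from $w(v)=W(t)$ gives
\[
W(t)-W(t-x)\le\int_0^{x\wedge v}p(z)p(v-z)\,dz.
\]
The last inequality also holds for $v\le x\le\infty$, when its right side is
$W(t)$. Integrating against $\Pi(dx)$, and using $p\le\tp$ and \eqref{ent}, we
find
\[
\cA W(t)\le\int_0^v\pibar(z)p(z)p(v-z)\,dz\le\Phi(p(v))\le e^{-1}.
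\]

Together the two cases prove \eqref{AW}. \qed

\section{Proofs}\label{sPro}

Fix $s,t\ge0$. A path of $H$ which hits $s+t$ either hits $s$ or has exactly one
jump across $s$. By \eqref{hit} and \eqref{Mark},
\[
p(s+t)=p(s)p(t)+E[p(t-O_s);O_s>0].
\]
Applying \eqref{comp} and substituting $z=y+x-s$, we obtain
\begin{equation}\label{split}
p(s+t)-p(s)p(t)=\int_{(0,\infty)}\Pi(dx)\int_0^xp(s-x+z)p(t-z)\,dz.
\end{equation}
For fixed $x\in(0,\infty)$ let $g_1(z)=p(s-x+z)$, $z\ge0$. By \eqref{win} and
Proposition \ref{PW},
\[
g_1*p\le W\le\tp*p.
\]
Hence \eqref{cmp} applies with $g_2=\tp$, and gives
\[
\int_0^xp(s-x+z)p(t-z)\,dz\le\int_0^x\tp(z)p(t-z)\,dz.
\]
We insert this in \eqref{split}, change the order of integration and use
\eqref{ent} a second time. The conclusion is
\begin{equation}\label{key}
p(s+t)-p(s)p(t)\le\int_0^t\pibar(z)\tp(z)p(t-z)\,dz\le\Phi(p(t)).
\end{equation}
\medskip

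\noindent\textbf{Proof of Theorem \ref{T1}}\ \
Let $m=p(s)$ and $v=\tp(t)$. By \eqref{key},
\begin{equation}\label{chain}
p(s+t)\le mp(t)+\Phi(p(t))\le v(m-\log v)\le e^{m-1},
\end{equation}
since $v(m-\log v)$ has its unique maximum over $v>0$ at $v=e^{m-1}$. This
proves \eqref{main}.

If \eqref{eqcase} holds, then \eqref{ex} gives equality in \eqref{main}.
Conversely, assume that $m<1$ and $p(s+t)=e^{m-1}$. Then $\Pi\neq0$, and there
is equality throughout \eqref{key} and \eqref{chain}. In particular
$v=e^{m-1}>e^{-1}$, so $p(t)=e^{m-1}$ and $t>0$. By Proposition \ref{Pent},
$\Pi((0,t))=0$. Thus $\Pi$ has finite total mass $q$, and \eqref{Vol} shows that
$p(z)=e^{-qz}$ on $[0,t]$. Consequently $qt=1-m<1$, and $w(z)=ze^{-qz}$ is
strictly increasing on $[0,t]$. By \eqref{split} and \eqref{win},
\[
q\,w(t)=(1-m)e^{m-1}=p(s+t)-p(s)p(t)
=\int_{[t,\infty)}E\,w(t-O_{s-x})\,\Pi(dx).
\]
This forces $\Pi(\{\infty\})=0$, and $P(O_{s-x}=0)=1$ for $\Pi$-a.e.\ $x$. By
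\eqref{hit} the latter condition says that $p(s-x)=1$, that is $x=s$. So
$\Pi=q\delta_s$ and $m=e^{-qs}$, which gives \eqref{eqcase}.

Finally, by \eqref{main} every possible pair satisfies
$0<m\le M\le e^{m-1}\le1$. The pair $(1,1)$ comes from $\Pi=0$. Given any other
such pair, take $q=1$ and $a=-\log m$ in \eqref{ex}. There is a time
$t_0\in[a,a+1-m]$ with $p(t_0)=M$, and the minimum of $p$ on $[0,t_0]$ is $m$.
The standard $p$-function $t\mapsto p(t_0t)$ therefore realises $(m,M)$, and
\eqref{nu} follows. \qed

\begin{remark}
The bound \eqref{main} cannot be improved even for finite Markov chains.
Consider a chain which moves round the cycle $0\to1\to\dots\to n\to0$, leaving
$0$ at rate $q$ and every other state at rate $n/a$. If $S_k$ is the total
length of its first $k$ absences from $0$, then
\[
p_{00}(t)=e^{-qt}+\sum_{k\ge1}
E\Big[\frac{(q(t-S_k))^k}{k!}e^{-q(t-S_k)};S_k\le t\Big].
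\]
As $n\to\infty$ we have $S_k\to ka$ in probability, so by dominated convergence
$p_{00}(t)$ tends to \eqref{ex} for $t\le2a$.
\end{remark}
\medskip

\noindent\textbf{Proof of Theorem \ref{T2}}\ \
The lower bound in \eqref{range} is clear from \eqref{split}. The upper bound
follows from \eqref{key} and the same inequality with $s$ and $t$ interchanged.

For the converse let $s=-\log\alpha$ and $t=-\log\beta$. If
$\alpha\vee\beta=1$, then $\gamma=\alpha\beta$ and we may take $p(z)=e^{-z}$.
Otherwise, for $0\le y\le s\wedge t\wedge1$, take $q=1$ and $a=s+t-y$ in
\eqref{ex}. Since $s\vee t\le a$, we have
\[
p(s)=\alpha,\qquad p(t)=\beta,\qquad p(s+t)=\alpha\beta+ye^{-y}.
\]
As $y$ varies, $ye^{-y}$ takes every value in $[0,\Phi(\alpha\vee\beta)]$. \qed
\bigskip

\noindent\textbf{Proof of Theorem \ref{T3}}\ \
Sequences are taken to be $0$ at negative indices, including $-\infty$, and $*$
now denotes convolution of sequences. Unless otherwise indicated, sums over $k$
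include $k=\infty$. Put
\[
r_n=\sum_{k>n}f_k,\qquad \cA h(n)=\sum_kf_k(h_n-h_{n-k}).
\]
By \eqref{ren}, $h=u*\cA h=\cA(u*h)$ for every sequence $h$. Let $c=b_N$,
$g_0=0$ and $g_n=u_{n-1}\vee c$ for $n\ge1$. We first prove the analogue of
\eqref{ent}, namely
\begin{equation}\label{dent}
\sum_{j=1}^nr_jg_ju_{n-j}\le\Phi_\rho(u_n)\le c.
\end{equation}

Consider the affine functions
\[
\ell_k(v)=\rho^{k-1}-\frac{1-k(1-\rho)}{\rho}\,v,\qquad 0\le k\le N+1.
\]
For $k\ge1$ the graph of $\ell_k$ passes through $(\rho^k,b_k)$ and
$(\rho^{k-1},b_{k-1})$. The slopes increase with $k$; they are non-positive for
$k\le N$ and positive for $k=N+1$. It follows that
$\Phi_\rho=\min\{c,\ell_1,\dots,\ell_N\}$, and that the constant function $c$ is
a convex combination of $\ell_N$ and $\ell_{N+1}$. Since $\ell_0\ge\ell_1$ on
$[0,1]$, we have $\Phi_\rho\le\ell_{k-1}$ for $1\le k\le N+1$. For such $k$ and
$v\in[0,1]$, therefore,
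\[
\ell_k(0)+\frac{\rho}{1-\rho}(\ell_k-\Phi_\rho)(v)
\ge\rho^{k-1}+\frac{\rho}{1-\rho}(\ell_k-\ell_{k-1})(v)=v.
\]
The lower bound $v$ is preserved under convex combinations of the $\ell_k$. Also
each $\ell\in\{c,\ell_1,\dots,\ell_N\}$ satisfies $\ell\ge\Phi_\rho$, and hence
$\ell(0)\ge c$. So for each such $\ell$,
\begin{equation}\label{ell}
\ell(0)+\frac{\rho}{1-\rho}(\ell-\Phi_\rho)(v)\ge v\vee c,\qquad 0\le v\le1.
\end{equation}
Now let $h_n=\Phi_\rho(u_n)$ for $n\ge0$, so that $\cA h(0)=h_0=0$. Given
$n\ge1$, choose $\ell\in\{c,\ell_1,\dots,\ell_N\}$ with $\ell(u_n)=h_n$. Using
\eqref{ren}, then $f_1=\rho$ and $r_n\le1-\rho$, and finally \eqref{ell}, we get
\begin{align*}
\cA h(n)&=r_n\ell(0)+\sum_{k=1}^nf_k(\ell-\Phi_\rho)(u_{n-k})\\
&\ge r_n\Big\{\ell(0)+\frac{\rho}{1-\rho}(\ell-\Phi_\rho)(u_{n-1})\Big\}
\ge r_ng_n.
\end{align*}
Convolving with $u$ proves \eqref{dent}.

For $a\in\mathbb Z$ let $a+O_a$ be the first epoch in $[a,\infty]$ of the
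renewal process started at $0$. Then $u_{a+j}=E\,u_{j-O_a}$ for $j\ge0$. As in
\eqref{gen}, for any sequence $d$ and integer $x\ge0$,
\begin{equation}\label{dgen}
\sum_{j=0}^xd_ju_{a+x-j}=E\,(d*u)_{x-O_a}.
\end{equation}
Let $w_n=(u*u)_{n-1}$ and $W_n=\max_{v\le n}w_v$. Taking $d=u$ and $x=v-1$ in
\eqref{dgen}, with $a+1$ in place of $a$, gives
\begin{equation}\label{dwin}
\sum_{j=1}^vu_{a+j}u_{v-j}\le W_v,\qquad a\in\mathbb Z,\ v\ge1.
\end{equation}
If $W_n=w_n$, then $\cA W(n)\le\cA w(n)=u_{n-1}\le g_n$. Otherwise $n\ge 1$ and
$W_n=w_v$ for some $v\le n-1$. By \eqref{dwin}, for $k\le v$,
\[
\sum_{j=k}^vu_{j-1}u_{v-j}\le W_{v+1-k}\le W_{n-k}.
\]
Hence $W_n-W_{n-k}\le\sum_{1\le j<k}u_{j-1}u_{v-j}$ for every $k$, and by
\eqref{dent},
\[
\cA W(n)\le\sum_{j=1}^vr_ju_{j-1}u_{v-j}\le c\le g_n.
\]
Thus $\cA W\le g$ in both cases, and so $W\le g*u$.

Fix a finite $k$, and let $d_0=0$ and $d_j=u_{m-k+j}$ for $j\ge1$. Then
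$d*u\le W\le g*u$ by \eqref{dwin}. Applying \eqref{dgen} to $d$ and to $g$, with
$x=k-1$ and $a=n-x$, shows that
\[
\sum_{j=1}^{k-1}u_{m-k+j}u_{n-j}\le\sum_{j=1}^{k-1}g_ju_{n-j}.
\]
Splitting at the step which crosses $m$, and using \eqref{dent} again, we
conclude that
\[
u_{m+n}-u_mu_n=\sum_{k<\infty}f_k\sum_{j=1}^{k-1}u_{m-k+j}u_{n-j}
\le\sum_{j=1}^nr_jg_ju_{n-j}\le\Phi_\rho(u_n).
\]
This is the first inequality in \eqref{disc}. The second holds because the
piecewise linear function $v\mapsto u_mv+\Phi_\rho(v)$ attains its maximum over
$[0,1]$ at one of the points $\rho^k$, $0\le k\le N$.

For the final assertion take $f_1=\rho$ and $f_{m+1}=1-\rho$, so that
$u_m=\rho^m$. Counting only paths with at most one long step gives
$u_{m+k}\ge\rho^ku_m+b_k$ for all $k\ge0$. So both inequalities in \eqref{disc}
are equalities when $n$ is a value of $k$ at which the maximum is attained. \qed

\end{document}
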